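# Distributed synthesis for acyclic channel systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study distributed control for finite-state processes that exchange messages over unbounded channels. The task is to give every process a finite controller, which may attach information to the messages of the process, so that the system meets a specification. When channels can lose messages, we show that the problem is decidable on every topology without directed cycles, for all Boolean combinations of local $\omega$-regular conditions. For safety specifications and a fixed such topology it is in NEXPTIME, and this is tight in general. When channels are perfect, we determine all topologies that are decidable for local $\omega$-regular specifications: they are the out-forests. The proofs adapt the process elimination that Muscholl and Walukiewicz developed for rendez-vous.

## 1 Introduction

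Distributed programs usually communicate by messages, and a message can stay in transit for an arbitrarily long time. The classical decidable frameworks for distributed synthesis leave this out. They rely on a global clock or on shared actions, and the system they control has finitely many states. Finkbeiner and Olderog [FO17] pose synthesis for unbounded systems as an open problem in the setting of Petri games. For systems with unbounded channels, the question is which topologies have a decidable synthesis problem. This is well understood for verification [LMP08, CS08], but we know of no such result for synthesis with several controllers. We answer the question for perfect channels, and we show that for lossy channels every acyclic topology is decidable.

We use the formulation by supervisory control [RW89]. A system, called the plant, is given together with a specification. Some choices in the plant belong to the environment, and the others are resolved by a controller. Here the plant is a network of communicating automata [BZ83], and the controller is a network of finite automata of the same shape. It cannot add messages, but it can attach a tag to each message that the plant sends. The set of tags must be finite, but no bound on it is given. This is the counterpart, for channels, of the way controllers with causal memory share information during a rendez-vous.

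Our main result concerns lossy channels [AJ96], with or without reordering. Control is decidable whenever the topology has no directed cycle. A process may have several senders and several receivers, and each process may have private inputs from the environment. Specifications are Boolean combinations of $\omega$-regular conditions on single processes, so they can contain fairness assumptions on the channels. Acyclicity cannot simply be dropped: there is an undecidable topology with four processes.

For perfect channels and local specifications, control is decidable exactly when the topology is acyclic and every process has at most one incoming channel. This class is strictly smaller than the one for reachability, where it suffices that the underlying undirected graph is a forest [LMP08].

The method comes from the work of Muscholl and Walukiewicz [MW14] on trees of processes with rendez-vous. They first simplify the controller of a leaf, by redirecting its transitions to representative states. Then they remove the leaf and let its parent simulate it. For perfect channels we also remove leaves. For lossy channels we remove a process that receives nothing, and two new obstacles appear. The process can have many neighbors, which cannot coordinate their simulations of it. Moreover, redirecting a transition changes what these neighbors receive and which transitions recur. We overcome the first obstacle by showing that, because of losses, the neighbors need to agree only on a finite amount of information. We overcome the second by choosing representatives according to a latest appearance record [GH82].

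In the synchronous setting of Pnueli and Rosner [PR90], two processes with incomparable information already make synthesis undecidable [FS05]. The decidable cases are mostly pipelines [KV01, MT01]. Synchronous links that can fail are studied in [BBB+20, BBF+26]. There, undecidability holds for two processes even if one message is delivered in every round. Gastin and Sznajder [GS13] obtain decidability for asynchronous processes that communicate by signals, with specifications on external actions only. Known decidability results for games on lossy channel systems concern a single controller [ABd08, DF13].

For finite-state plants with causal memory, control is decidable for series-parallel alphabets [GLZ04], connectedly communicating processes [MTY05], trees [GGMW13, MW14], decomposable games [Gim17] and tree-like architectures [LMP26]. It is undecidable in general [Gim22]. None of these results covers unbounded channels.

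*Overview.* Section 2 defines the control problem. Section 3 treats lossy channels: we bound the controller of one process in Section 3.2, remove this process in Section 3.3, and prove the reduction correct in Sections 3.4 and 3.5. Section 3.6 discusses complexity and cycles. Section 4 treats perfect channels.

## 2 Control for communicating automata

A *topology* consists of a finite set of processes and a finite set of channels. Each channel has a sender and a receiver, which are different processes. Several channels may have the same endpoints. A channel is *perfect*, *lossy FIFO* or *lossy unordered*; the last two kinds are called *lossy*. The topology is *acyclic* if it has no directed cycle.

A *plant* $\mathcal A$ gives every process $p$:

- a finite set $S_p$ of states, with an initial state;
- for every state, a nonempty finite set of *options*, disjoint from those of other states;
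- a finite set $\Delta_p$ of transitions, each with a source state, a target state and an action. Every transition belongs to exactly one option of its source.

An action is internal, or a send $c!m$ on a channel leaving $p$, or a receive $c?m$ on a channel entering $p$. Messages $m$ come from a finite set. The controller selects an option, and the environment then selects a transition in it. An option may be empty. To model controllable and uncontrollable transitions, take one option for each set of transitions containing all the uncontrollable ones, copying transitions as needed.

A *run* gives every process a finite or infinite path from its initial state. The occurrences of transitions on these paths are the *events*. A run also has an injective *matching* that maps each receive $c?m$ to a send $c!m$. On a perfect channel, the $j$-th receive is matched with the $j$-th send. On a lossy FIFO channel, the matching preserves order. On an unordered channel there is no further constraint. The paths and the matching generate the *causal order*, which must be a partial order in which every event has a finite past.

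**Definition 1 (Controller).** A *controller* fixes a set of *tags*, and gives every process a set of memory values with an initial value. It is specified by three functions for each process:

- the selected option is a function of the state and the memory;
- the tag of a send is a function of the memory and the transition;
- the new memory is a function of the old memory, the transition and, for a receive, the tag of the matching send.

The controller is *finite* if all these sets are finite.

A run determines memories and tags, by induction along the causal order. It is a run *of the controller* if every event belongs to the option selected just before it. The *trace* of a process is its path, followed, if the path is finite, by the option selected at its end.

**Definition 2 (Maximal run).** A run of a controller is *maximal* if every process with a finite path is blocked. This means that its last option contains only receives, and none of them reads the oldest unreceived message of a perfect channel.

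Thus unreceived messages on lossy channels count as lost.

A *local condition* on $p$ is the union of a regular set of finite traces and an $\omega$-regular set of infinite traces of $p$. A *specification* is a Boolean combination of local conditions. It is *local* if it is a conjunction of them. For instance, "if $m$ is sent infinitely often on $c$, then it is received infinitely often" is a specification, and it can serve as the premise of a larger one. A controller is *correct* if all its maximal runs satisfy the specification.

**Definition 3 (Control problem).** Given a plant and a specification, decide whether there is a correct finite controller, and if so construct one.

**Example 4.** In every step, processes $p$ and $q$ each choose between sending $0$ and sending $1$ to a process $s$. Process $s$ repeatedly reads one bit from each of them, and must never find that the two bits differ. Over perfect channels, $p$ and $q$ may send any common sequence. Over lossy channels, any bit of $p$ can be compared with any bit of $q$, so both must send the same constant sequence. Losses thus limit what the plant can check about the controllers.

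**Example 5.** Process $r$ has one state and one option. The option contains an internal transition $a$ and a send of *tick* on a lossy channel to $q$. After each receive, $q$ chooses between *yes* and *no*. Assume that $q$ receives infinitely many ticks.

Suppose that, whenever $a$ occurs finitely often, the answers of $q$ must eventually give the parity of the number of $a$'s. Tags of one bit achieve this.

Suppose instead that $q$ must answer *yes* infinitely often if and only if $a$ occurs infinitely often. Unbounded tags that count the $a$'s achieve this, but no finite controller does. Indeed, a bottom strongly connected component of the controlled process $r$ contains a cycle of ticks. Process $r$ can repeat this cycle forever. It can also insert, between repetitions, a closed walk containing $a$ whose ticks are lost. Process $q$ receives the same tags in both cases. So the finiteness required in Definition 3 matters.

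## 3 Decidability for acyclic topologies with lossy channels

We now state the main result.

**Theorem 6.** *The control problem is decidable for acyclic topologies whose channels are lossy. A correct finite controller can be computed whenever one exists.*

The proof is by induction on the number of processes. An acyclic topology has a process $r$ without incoming channels, called a *source*. We first show that the controller of $r$ can be taken from a computable finite set. For each member $K$ of this set we then build a plant $\mathcal A^K$ without $r$, in which every receiver of $r$ generates the messages of $r$ by itself. The induction needs a convenient form of specification, which we introduce first. All channels in this section are lossy.

### 3.1 Outcomes

The *outcome* of a process in a run of a controller is defined as follows. If its path is infinite, the outcome is the set of transitions that occur infinitely often. Otherwise it is the option selected at the end of the path.

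Let $\mathit{Bad}$ be a set of tuples of outcomes, with one component per process. A controller *avoids* $\mathit{Bad}$ if none of its runs, maximal or not, has its tuple of outcomes in $\mathit{Bad}$. The pair $(\mathcal A,\mathit{Bad})$ is *solvable* if some finite controller avoids $\mathit{Bad}$.

**Lemma 7.** *The control problem reduces to solvability over the same topology.*

*Proof.* Take the product of each process with deterministic automata for its local conditions, using Muller automata for infinite traces. Finite controllers transfer in both directions, because the added component is a finite-state function of the path.

In the product, the outcome of a process determines which of its local conditions hold. The outcomes also determine whether the run is maximal: every outcome that is an option must contain only receives. Let $\mathit{Bad}$ consist of the tuples that pass this test and falsify the specification. ∎

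For the rest of the proof, fix $(\mathcal A,\mathit{Bad})$ and a source $r$.

### 3.2 Small controllers for a source

A *strategy graph* for $r$ is a finite directed graph $K$ with an initial node. Every node $k$ carries a state $\pi(k)$ of $r$ and an option of that state. The initial node carries the initial state. For each transition $d$ in the option of $k$, there is exactly one edge labeled $d$ from $k$. It leads to a node $k\cdot d$ that carries the target of $d$. There are no other edges.

Since $r$ receives nothing, its part of a finite controller is just a strategy graph with tags on the send edges. The nodes are the pairs of a state and a memory value. Since sends never block, the possible paths of $r$ are the paths of $K$ from the initial node.

**Lemma 8.** *One can compute a number $g$ from $|S_r|$ and $|\Delta_r|$ with the following property. If $(\mathcal A,\mathit{Bad})$ is solvable, then some finite controller avoiding $\mathit{Bad}$ has a strategy graph for $r$ with at most $g$ nodes.*

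The idea is that $r$ may jump ahead in its strategy graph, as if the messages sent during the jump had been lost. Jumps to representatives in a lowest component are used in [MW14], and related shortcuts in [Gim17]. Here the jumps must also preserve the set of transitions that recur.

*Proof.* Take a finite controller avoiding $\mathit{Bad}$, and let $K$ be its strategy graph for $r$. Fix a linear order on the nodes.

*Representatives.* For $B\subseteq\Delta_r$, a node is *$B$-reachable* from another if some path with labels in $B$, possibly empty, leads to it. A node $k$ is *$B$-lowest* if $k$ is $B$-reachable from every node that carries $\pi(k)$ and is $B$-reachable from $k$. Let $\mathrm{rep}_B(k)$ be the least $B$-lowest node that carries $\pi(k)$ and is $B$-reachable from $k$. Such a node exists because $K$ is finite. We have:

$$\text{if } k' \text{ is $B$-reachable from } \mathrm{rep}_B(k) \text{ and } \pi(k')=\pi(k), \text{ then } \mathrm{rep}_B(k')=\mathrm{rep}_B(k). \tag{1}$$

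Indeed, $k'$ and $\mathrm{rep}_B(k)$ are $B$-reachable from each other. So the candidates for $\mathrm{rep}_B(k')$ form a subset of the candidates for $\mathrm{rep}_B(k)$, and this subset contains the least one.

*The new graph.* The nodes of $K'$ are pairs $(k,\ell)$, where $k$ is a node of $K$ and $\ell$ lists the elements of $\Delta_r$ in some order. This node carries the state and the option of $k$.

Let $d$ belong to that option and stand at position $i$ in $\ell$. Let $B$ be the set of the first $i$ entries of $\ell$, and let $\ell'$ be obtained by moving $d$ to the front. Then $K'$ has the edge

$$(k,\ell)\xrightarrow{\ d\ }(\mathrm{rep}_B(k\cdot d),\ \ell').$$

It has the tag, if any, of the $d$-edge from $k$. We call $i$ its *depth*. The initial node pairs the initial node of $K$ with an arbitrary list, and we keep only the nodes reachable from it.

*Correctness.* A path of $K'$ expands to a path of $K$: after each edge, insert a path with labels in $B$ from $k\cdot d$ to $\mathrm{rep}_B(k\cdot d)$. The two paths have the same outcome. For finite paths this holds because they end with the same option. For an infinite path of $K'$, let $I$ be its set of recurring transitions. From some point on, only transitions of $I$ occur and they occupy the first $|I|$ positions of the list. From then on $B\subseteq I$, so the insertions add no recurring transition.

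Now replace $K$ by $K'$ in the controller, and consider a run. Expand the path of $r$, leaving all inserted sends unmatched. The result is a run of the old controller with the same outcomes. Hence the new controller avoids $\mathit{Bad}$.

*Size.* Put $N=|S_r|\cdot|\Delta_r|!+1$, and define $g(0)=1$ and $g(i)=N\cdot g(i-1)^N$. We show that at most $g(i)$ nodes are reachable from any given node by edges of depth at most $i$. This is clear for $i=0$.

Let $i>0$. Along such paths the set $B$ of the first $i$ entries of the list does not change, and the expansions use only labels in $B$. Call *anchors* the given node and the targets of the edges of depth $i$ on these paths. By (1), two such targets on one path that carry the same state have the same first component. So a single path contains at most $N$ distinct anchors.

From an anchor, at most $g(i-1)$ nodes are reachable by edges of depth less than $i$. Each of them has at most one edge of depth $i$. So there are at most $g(i-1)$ choices for the next anchor. Every anchor is reached through a sequence of distinct anchors, so there are at most $N\cdot g(i-1)^{N-1}$ anchors. Therefore at most $g(i)$ nodes are reachable. We take $g=g(|\Delta_r|)$. ∎

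### 3.3 The reduced plant $\mathcal A^K$

Fix a strategy graph $K$ for $r$, without tags.

An edge of $K$ is a *bridge* if it lies on no cycle. A *phase* is the sequence of bridges of some path from the initial node. There are finitely many phases, and we write $x\le y$ if $x$ is a prefix of $y$. A phase $x$ leads to a strongly connected component, denoted $K_x$. Phases play the role of the products in the usual description of downward-closed languages [ACBJ04].

The *mark* of an event on a path of $K$ is the pair $(x,e)$, where $e$ is its edge and $x$ is the sequence of bridges up to and including this event. So either $e$ is the last bridge of $x$, or $e$ lies inside $K_x$.

The *ending* of a path is the pair $(z,E)$, where $z$ is its sequence of bridges. If the path is finite, $E$ is its last node. Otherwise $E$ is its set of recurring edges. Thus the endings are the pairs in which $E$ is a node of $K_z$ or the edge set of a nonempty closed walk in $K_z$. The component $E$ determines the outcome of $r$, written $\mathrm{out}(E)$.

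*Records.* For every channel $c$ leaving $r$, the receiver keeps a *record* $(y,F)$. Here $y$ is the longest phase it has seen on $c$, and $F$ is the set of bridges it has seen on $c$. Initially both are empty. A mark $(x,e)$ is *admissible* for the record under the following condition.

- If $c$ is FIFO: $y\le x$, and $y\ne x$ if $e$ is a bridge.
- If $c$ is unordered: $x\le y$ or $y\le x$, and $e\notin F$.

The mark updates the record by replacing $y$ with the longer of $x$ and $y$, and by adding $e$ to $F$ if $e$ is a bridge.

*The plant.* The topology of $\mathcal A^K$ is obtained by deleting $r$ and its channels. A state of a process $q$ is a state of $q$ in $\mathcal A$, together with one record for each channel from $r$ to $q$. Options are copied for each value of the records. Transitions are copied into the corresponding options as follows.

- A transition that does not receive from $r$ keeps its action and leaves the records unchanged.
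- A transition $d$ with action $c?m$, where $c$ leaves $r$, has one copy for each admissible mark $(x,e)$ such that $e$ has action $c!m$. This copy is internal and updates the record of $c$. We call it a *simulated receive*.

Records change only finitely often along a path. So an outcome $\Omega_q$ in $\mathcal A^K$ determines the *final records* of $q$. It also determines the *recurring marks*, namely those of the simulated receives that occur infinitely often. Erasing records and marks from $\Omega_q$ gives an outcome $\overline{\Omega}_q$ in $\mathcal A$.

*The specification.* A tuple $(\Omega_q)_{q\ne r}$ belongs to $\mathit{Bad}^K$ if there is an ending $(z,E)$ such that:

1. the phase of every final record is a prefix of $z$;
2. if there are recurring marks, then $E$ is a set of edges and each of them has the form $(z,e)$ with $e\in E$;
3. $\mathrm{out}(E)$ and the outcomes $\overline{\Omega}_q$ form a tuple in $\mathit{Bad}$.

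The receivers simulate $r$ independently of each other. Conditions 1 and 2 say that their simulations could have come from a single path.

**Theorem 9.** *If a finite controller whose strategy graph for $r$ is $K$ avoids $\mathit{Bad}$, then $(\mathcal A^K,\mathit{Bad}^K)$ is solvable. Conversely, from a finite controller avoiding $\mathit{Bad}^K$ one can compute a finite controller avoiding $\mathit{Bad}$.*

This implies Theorem 6. By Lemma 8, $(\mathcal A,\mathit{Bad})$ is solvable if and only if $(\mathcal A^K,\mathit{Bad}^K)$ is solvable for some $K$ with at most $g$ nodes. These finitely many instances are computable, and their topology is acyclic with one process fewer. When no process is left, an instance is solvable if and only if its set of bad tuples does not contain the empty tuple.

### 3.4 Proof of Theorem 9: from $\mathcal A$ to $\mathcal A^K$

Let $\mathcal C$ be a finite controller that avoids $\mathit{Bad}$ and has strategy graph $K$ for $r$. The controller $\mathcal C^K$ acts like $\mathcal C$ on the other processes and ignores the records. It treats a simulated receive with mark $(x,e)$ as a real receive carrying the tag that $\mathcal C$ puts on $e$. This controller is finite.

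**Lemma 10.** *The controller $\mathcal C^K$ avoids $\mathit{Bad}^K$.*

*Proof.* Suppose that a run $\rho$ of $\mathcal C^K$ has its outcomes in $\mathit{Bad}^K$, with witness $(z,E)$. The phase of each mark in $\rho$ is a prefix of the phase in the final record of its channel. By condition 1 it is a prefix of $z$.

Choose $n$ such that, on every channel leaving $r$, all simulated receives after the $n$-th have recurring marks. By condition 2, these marks have the form $(z,e)$ with $e\in E$.

We build a path of $K$ with ending $(z,E)$. It takes the bridges of $z$ in order. On entering a phase $x\le z$, including the empty phase, it makes $n$ rounds of a closed walk through all edges of $K_x$. This walk is empty if $K_x$ has no edge. The path then moves inside $K_x$ to the next bridge or, if $x=z$, to $E$. If $E$ is a node, it stops there. Otherwise it repeats forever a closed walk with edge set $E$, and we number these rounds $n+1,n+2,\dots$

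Give this path to $r$, erase the records from $\rho$, and turn the simulated receives back into receives. Consider the $j$-th one on a channel $c$, and let $(x,e)$ be its mark.

- If $e$ is a bridge, match it with the unique occurrence of $e$.
- Otherwise match it with an occurrence of $e$ in round $j$ of phase $x$.

The required occurrence exists. For $j\le n$, round $j$ covers all edges of $K_x$. For $j>n$ we have $x=z$ and $e\in E$.

The matching is injective: different values of $j$ use different rounds, and admissibility allows each bridge only once. Suppose that $c$ is FIFO. Then the phases of successive marks do not decrease, and a bridge can only be the first mark of its ph. Within a phase the round numbers increase. So the matching preserves order.

Since $r$ receives nothing, the causal relation remains acyclic and every event has a finite past. Each receive gets the tag that $\mathcal C^K$ assumed for it. We have therefore built a run of $\mathcal C$ with outcomes $\mathrm{out}(E)$ and $\overline{\Omega}_q$. By condition 3 this tuple is in $\mathit{Bad}$, a contradiction. ∎

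### 3.5 Proof of Theorem 9: from $\mathcal A^K$ to $\mathcal A$

Let $\mathcal D^K$ be a finite controller that avoids $\mathit{Bad}^K$. We define a finite controller $\mathcal D$ for $\mathcal A$.

Process $r$ follows $K$ and remembers the current phase. It tags every send with its mark. Every other process keeps its records in memory and acts like $\mathcal D^K$. It treats a receive from $r$ with tag $(x,e)$ as the simulated receive with this mark. The reaction to a tag for which there is no such simulated receive is arbitrary.

**Lemma 11.** *The controller $\mathcal D$ avoids $\mathit{Bad}$.*

*Proof.* Consider a run of $\mathcal D$, and let $(z,E)$ be the ending of the path of $r$ in $K$. Along this path the phases grow. Each bridge occurs at most once, as the first event of its phase. The matching is injective, and it preserves order on FIFO channels. Hence every mark that is received is admissible at that moment. Deleting $r$ and adding the records thus gives a run of $\mathcal D^K$.

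All received phases are prefixes of $z$, so condition 1 holds. A mark received infinitely often is sent infinitely often, so condition 2 holds. If the outcomes of the original run were in $\mathit{Bad}$, then condition 3 would hold too. This is impossible because $\mathcal D^K$ avoids $\mathit{Bad}^K$. ∎

### 3.6 Complexity and cycles

Each elimination costs a bounded number of exponentials. For safety, the whole procedure is much cheaper.

A *safety specification* is a set of global states that no finite run may reach. It corresponds to a set $\mathit{Bad}$ whose tuples contain only options, and then $\mathit{Bad}^K$ has this form too.

**Proposition 12.** *For a fixed acyclic topology with lossy channels, the control problem for safety specifications is in NEXPTIME. It is NEXPTIME-complete if some process has incoming channels from two different processes.*

*Proof.* Call *span* of a process the largest number of distinct states on one of its paths. Let $h$ be an upper bound on the span of $r$.

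In Lemma 8 we now need to preserve only the outcomes of finite paths. So we drop the list, start in the $\Delta_r$-representative of the initial node, and redirect every edge to the $\Delta_r$-representative of its target. By (1), a path of the resulting graph has at most one node per state, hence at most $h$ distinct nodes. The graph has at most $(|\Delta_r|+1)^h$ nodes, and its phases have length less than $h$.

A record then changes at most $2h$ times along a path. So the span of a process with $t$ channels from $r$ grows by a factor of at most $1+2th$. For a fixed topology, all these bounds on spans stay polynomial in the input size. All strategy graphs, sets of records and reduced instances then have exponential size. The algorithm guesses the strategy graphs one after another, within these bounds.

For hardness we use two players that answer separate questions, as in [PR79]. Given tiles, a corner tile and $n$ in unary, it is NEXPTIME-complete to decide whether the $2^n\times2^n$ square can be tiled [vEB97]. Let $p$ and $q$ have channels to $s$.

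At each of $p$ and $q$, the environment chooses the $2n$ bits of a cell, and the controller then chooses a tile. The bits and the tile are sent to $s$ in numbered messages, so a loss can only block $s$. Process $s$ reads the two streams in step, least significant bits first. With polynomially many states it finds out whether the cells are equal, adjacent, or the corner. It enters a forbidden state if the tiles violate the corresponding constraint. All other processes are idle.

The controllers of $p$ and $q$ define two maps from cells to tiles. They are correct exactly when the two maps are equal and form a tiling. ∎

The next construction uses two groups of processes that count independently, following an idea of Gimbert [Gim22].

**Proposition 13.** *The control problem is undecidable for the topology with lossy channels $p\rightleftarrows p'$, $q\rightleftarrows q'$, $p\to q$ and $p'\to q'$.*

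*Proof.* It is undecidable whether a set of tiles admits a doubly periodic tiling of the plane [GK72].

Processes $p$ and $p'$ pass one token back and forth, with $p$ sending first. Right after each send, the environment may stop the sender. If they stop after $x\ge1$ and $x'\ge1$ sends, then $x'\in\{x-1,x\}$, and all such pairs are possible. Processes $q$ and $q'$ do the same, with counts $y$ and $y'$.

After stopping, $p$ sends one message to $q$. After its own stop, $q$ receives this message and its controller chooses a tile. This tile is a function $f(x,y)$. In the same way $q'$ hears from $p'$ and chooses $f'(x',y')$.

The final states store the tiles and the parities of the counts, and the parities determine $x-x'$ and $y-y'$. When all four processes finish, the specification requires:

- equal tiles, if $(x',y')=(x,y)$;
- horizontally compatible tiles, if $(x',y')=(x-1,y)$;
- vertically compatible tiles, if $(x',y')=(x,y-1)$.

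So a controller is correct exactly when $f=f'$ and $f$ tiles the quadrant.

A doubly periodic tiling gives a finite controller that counts modulo the periods. Conversely, for a finite controller, the final tag of $p$ is ultimately periodic in $x$. The memory of $q$ at its stop is ultimately periodic in $y$. So $f$ is ultimately periodic in both coordinates, which gives a doubly periodic tiling of the plane. ∎

## 4 Perfect channels

An *out-forest* is an acyclic topology in which every process has at most one incoming channel.

**Theorem 14.** *Fix a topology whose channels are perfect. The control problem for local specifications is decidable if and only if the topology is an out-forest. In that case, if some controller is correct, finite or not, then a correct finite controller can be computed.*

### 4.1 Eliminating a leaf

We use induction on the number of processes. Choose a process $r$ without outgoing channels. If $r$ has no channel at all, it plays a separate $\omega$-regular game on a finite graph, which is solved with finite memory [BL69]. Otherwise let $c$ be its only channel, and let $q$ be the sender of $c$.

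As in [MW14], process $q$ will choose local strategies on behalf of $r$. By a product as in Lemma 7, we may assume that the condition of $r$ is given by ranks on states and a set of *terminal* options. An infinite trace is correct if its largest recurring rank is even. A finite trace is correct if it ends with a terminal option.

A *plan* selects an option for each state of $r$. Consider a sequence $f_0m_1f_1m_2f_2\cdots$ of plans and messages that is infinite or ends with a plan. Let $r$ run alone, reading $m_1m_2\cdots$ from $c$ and using $f_i$ while it has read exactly $i$ messages. The sequence is *good* if all resulting maximal traces are correct.

The good sequences form an effectively regular set of finite and infinite words. Indeed, a nondeterministic automaton recognizes the complement by guessing an incorrect trace. Such a trace is of one of three kinds:

- it reads infinitely many messages, and its largest recurring rank is odd;
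- it ends in a cycle of internal transitions whose largest rank is odd;
- it is blocked in an option that is not terminal.

The plant $\mathcal A'$ is obtained by deleting $r$ and $c$. The sends on $c$ become internal. Every option $o$ of $q$ is replaced by copies $(o,f)$, one for each plan $f$.

A trace of $q$ in $\mathcal A'$ defines a sequence $f_0m_1f_1\cdots$. Here $f_0$ is the first plan selected, $m_i$ is the message of the $i$-th former send on $c$, and $f_i$ is the plan selected right after that send. The new condition of $q$ requires its old condition, with plans erased, and that this sequence be good. The other conditions are unchanged.

**Lemma 15.** *If $\mathcal A$ has a correct controller, finite or not, then so has $\mathcal A'$. From a correct finite controller for $\mathcal A'$ one can compute a correct finite controller for $\mathcal A$.*

*Proof.* Since $r$ sends nothing and sends never block, the processes other than $r$ form a system of their own. We call it *the rest*.

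For the second claim, let the rest follow the controller for $\mathcal A'$. Process $q$ tags each send on $c$ with the plan it selects next. Process $r$ starts with the first plan of $q$, and afterwards uses the last plan it received. A maximal run restricts to a maximal run for $\mathcal A'$. The trace of $r$ is a maximal trace for the sequence defined by $q$, and this sequence is good.

For the first claim, let $\mathcal C$ be a correct controller. We may assume that it records everything: the memory after an event, and the tag of a send, are the causal past of that event. Let $V$ contain $\varepsilon$ and the tags of the sends on $c$ in runs of the rest. We use two notions on $V$.

- Write $v\xrightarrow{m}v'$ if $v'$ is the tag of a send $c!m$ and $v$ is the tag of the previous send on $c$, or $v=\varepsilon$ if there is none.
- Call $v$ *final* if it is the last tag sent on $c$ in some maximal run of the rest. Call $\varepsilon$ final if some maximal run of the rest sends nothing on $c$.

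The union of a chain $\varepsilon\to v_1\to v_2\to\cdots$ is a run of the rest. It extends to a maximal run, by extending the finite paths in turn as long as possible.

Consider a parity game with positions $(s,v)\in S_r\times V$, ranked by $s$, that starts in the initial state of $r$ and $\varepsilon$. The controller selects an option $o$ of $s$. Its opponent then does one of the following.

- He takes an internal transition of $o$ and keeps $v$.
- He takes a receive $c?m$ of $o$ together with a step $v\xrightarrow{m}v'$.
- He wins at once. This is allowed if $o$ is not terminal and has no internal transition, and in addition either $v$ is final or some step from $v$ carries a message that $o$ cannot receive.

If he can do none of these, he loses.

The controller $\mathcal C$ defines a strategy in this game. A lost play, combined with a suitable maximal run of the rest, would be a maximal run of $\mathcal C$ violating the condition of $r$. For an infinite play, extend the chain of its $V$-components. For an immediate win, use the run witnessing that $v$ is final, or extend the chain by the step with the unreceivable message. So this strategy is winning.

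By positional determinacy of parity games on arbitrary graphs [Zie98], the controller has a positional winning strategy. Let $f_v(s)$ be its choice at $(s,v)$.

In $\mathcal A'$, let the rest follow $\mathcal C$. Process $q$ selects the plan $f_\varepsilon$ initially, and the plan $f_v$ after the send with tag $v$. A maximal run of this controller is a maximal run of the rest, and so is part of a maximal run of $\mathcal C$. Hence it satisfies the old conditions.

Its sequence is $f_\varepsilon m_1f_{v_1}m_2\cdots$, and if this sequence is finite then its last $v_i$ is final. An incorrect maximal trace of $r$ for this sequence would be a lost play of the positional strategy. So the sequence is good. ∎

The topology of $\mathcal A'$ is again an out-forest, so Lemma 15 proves the positive part of Theorem 14.

### 4.2 The remaining topologies

A topology that is not an out-forest has a directed cycle, or two channels into one process. In both reductions below, the unused processes are idle.

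On a directed cycle, let all processes but one forward their messages. The remaining process then has a perfect queue and can simulate a Turing machine [BZ83]. So control is undecidable, even when every state has a single option.

Now let $c_1$ and $c_2$ both enter $q$. Take an instance $(u_i,v_i)_i$ of the Post correspondence problem. On each channel $c_j$, the controller of the sender writes a nonempty sequence $w_j$ of indices, followed by an end marker. If both channels have the same sender, it writes one sequence after the other. The senders receive nothing, and their conditions require finite traces.

At $q$ the environment selects one of two deterministic tests. The first checks that $w_1=w_2$. The second checks that the concatenation of the $u_i$ along $w_1$ equals the concatenation of the $v_i$ along $w_2$. For the second test, $q$ stores the uncompared suffix of one word on each side, and reads from a channel whose suffix is empty. The condition of $q$ requires that the selected test succeed.

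A correct controller exists exactly when the instance has a solution, and in that case there is a finite one. This completes the proof of Theorem 14. ∎

## 5 Conclusion

Process elimination carries over from rendez-vous to unbounded channels. With perfect channels it works on out-forests, and no other topology is decidable. With lossy channels it works on all acyclic topologies, including those where processes have incomparable information, and for specifications that relate the behaviors of different processes.

The picture for lossy channels is not complete. Proposition 13 gives one undecidable cyclic topology, but we have not classified the cyclic topologies, nor those that mix perfect and lossy channels. We have not determined the exact complexity beyond safety. Finally, Theorem 6 is about finite controllers. Example 5 shows that unbounded tags can achieve more, and whether the corresponding problem is decidable remains open.
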